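# No effective logic captures the first-order power of GNNs with global readout or of graph transformers with positional encodings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Relative to first-order logic (FO), message-passing graph neural networks (GNNs) correspond to graded modal logic, and GPS graph transformers without positional encodings correspond to its extension by the global modality. The analogous logic for GNNs with global readout has been sought since 2020. We prove that no recursively enumerable set of FO formulas defines exactly the FO properties of these networks. The same holds for every architecture that contains sum-ReLU networks with sum readout and is bounded by the Weisfeiler–Leman test of a fixed dimension. It also holds for GPS-networks with Laplacian or random-walk encodings. In particular, for every $k\ge2$, the FO properties of finite graphs that are invariant under $k$-variable counting equivalence have no effective syntax.

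## 1. Introduction

### Previous results

Barceló et al. [2] proved, using a theorem of Otto [11], that the FO properties expressible by message-passing GNNs are exactly those of graded modal logic (GML). They also showed that GNNs with global readout (ACR-GNNs) express all of the two-variable counting logic $C^2$ on undirected graphs, and asked whether the converse holds relative to FO. The best results since then are as follows.

- Hauke and Wałęga [7] refuted the converse. Funk and Kojelis [6] refuted it even for *simple* ACR-GNNs, which use only sums and ReLU.
- GML with global counting characterizes ACR-GNNs when aggregation and readout are bounded [5] or floating-point arithmetic is used [1]. Relative to FO, it also does so when only the local aggregation or the degree is bounded [6].
- Ahvonen, Funk, Heiman, Kuusisto and Lutz [1] proved that, relative to FO, GPS-networks [12] without positional encodings correspond to GML with the non-counting global modality.

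The exact characterization of ACR-GNNs is stated as an open problem in [1] and [6]; see also the survey [9]. The authors of [1] also ask for the expressive power of GPS-networks with positional encodings such as Laplacian eigenvectors.

### New results

An **effective FO characterization** of a class $\mathcal C$ of vertex properties is a recursively enumerable (r.e.) set of FO formulas that defines exactly the FO-definable members of $\mathcal C$. Any logic that has a decidable syntax, translates computably into FO, and matches $\mathcal C$ relative to FO gives such a set. All the characterizations above are of this kind.

Let $C^k$ be $k$-variable logic with counting quantifiers. A property is **$C^k$-invariant** if it never separates two pointed graphs that satisfy the same $C^k$ formulas. This is the bound imposed by the $(k-1)$-dimensional Weisfeiler–Leman test [4].

**Theorem 1.** *Let $k\ge2$, and let $S$ be an r.e. set of $C^k$-invariant FO formulas. Then some FO property expressed by a simple ACR-GNN is not defined by any formula in $S$. This holds on directed and on undirected graphs, for every finite set of vertex labels, including the empty set.*

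So no class between the simple ACR-GNNs and the $C^k$-invariant properties has an effective FO characterization. This covers ACR-GNNs with arbitrary aggregation, combination and readout functions, the networks GNN+GC of [1], their recurrent extensions, and their higher-order extensions of any fixed order.

**Theorem 2.** *On undirected graphs, none of the following has an effective FO characterization:*

1. *soft-attention GPS-networks with Laplacian eigenvector encodings;*
2. *GPS-networks, or GNNs without any global layer, with random-walk encodings or with triangle counts;*
3. *GNNs in which the vertex being classified is marked.*

**Corollary 3.** *Let $k\ge 2$.*

1. *Some FO property expressed by a simple ACR-GNN is not definable in $C^k$.*
2. *On finite graphs, the $C^k$-invariant FO properties have no r.e. syntax within FO.*
3. *Let $T$ be a consistent r.e. extension of Peano arithmetic. Some FO property expressed by a simple ACR-GNN has no FO definition that $T$ proves to be $C^k$-invariant.*

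*Proof.* For (1), apply Theorem 1 to the FO translations of all $C^k$ formulas. Item (2) is immediate. For (3), invariance is a $\Pi_1$ statement, and $T$ proves only true $\Pi_1$ statements. Apply Theorem 1 to the provably invariant formulas. ∎

The separations from $C^2$ in [6, 7] are the case $k=2$ of item (1). Item (2) rules out an effective van Benthem–Rosen theorem for these equivalences. It does not follow from the undecidability of invariance: bisimulation invariance is also undecidable, yet modal logic is an effective syntax for it.

### Idea of the proof

The graphs of Cai, Fürer and Immerman [4] hide a parity bit from $C^k$ by means of pairs of interchangeable vertices. We attach to each pair a gadget built from an integer polynomial $D$. The gadget gives the two vertices numbers $\delta$ and $-\delta$, where $\delta$ is an odd multiple of a value of $D$.

If $D$ has no integer zero, the sign of $\delta$ always tells the two vertices apart. A simple GNN can then verify the whole structure and read the parity. If $D$ has a zero, there is a symmetric gadget, and the parity stays hidden. An FO formula cannot see whether $\delta=0$ in a large gadget.

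Hence an invariant formula that reads the parity on one explicit pair of graphs certifies that $D$ has no zero. An effective characterization would list such certificates and so decide Hilbert's tenth problem.

That GNNs can verify linear orders was discovered in [6, 7]; we use a different test. Hilbert's tenth problem was applied to GNN verification in [3].

## 2. Preliminaries

Graphs and structures are finite and nonempty. Directed graphs may have loops, and *neighbour* and *degree* always refer to outgoing edges. Undirected graphs are symmetric and loop-free. Our graphs carry no labels, and our graph properties ignore labels.

**Games.** We write $\equiv_q$ for agreement on FO formulas of quantifier rank at most $q$, and $\equiv^k$ for agreement on $C^k$. We use three standard facts.

- $\equiv_q$ is characterized by the $q$-round Ehrenfeucht–Fraïssé game.
- Any two linear orders with at least $2^q$ elements are $\equiv_q$-equivalent.
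- $\equiv^k$ holds if Duplicator wins the bijective $k$-pebble game [8]. In each round Spoiler lifts a pebble pair, Duplicator names a bijection, and Spoiler places the pair on an element and its image. Duplicator must maintain a partial isomorphism.

**Networks.** A simple ACR-GNN has finitely many layers
$$f'(v)=\mathrm{ReLU}\Big(W_1f(v)+W_2\sum_{u\in N(v)}f(u)+W_3\sum_{u\in V}f(u)+b\Big),$$
followed by a threshold.

Any network built from neighbour aggregation, readout and global attention is $C^2$-invariant when its input features are treated as labels. This follows by induction on layers: the $C^2$-type of a vertex determines the multiset of types of its neighbours and the multiset of types of all vertices.

**Terms.** We program networks using terms. Over a signature of unary relations $U$ and binary relations $R$, these are
$$t::=1\mid \chi_U\mid t+t\mid -t\mid \mathrm{ReLU}(t)\mid \Sigma_R\,t\mid \Sigma\, t .$$
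A term assigns an integer to each element. Here $\chi_U$ is the indicator of $U$,
$$(\Sigma_Rt)(x)=\sum_{y:R(x,y)}t(y),\qquad (\Sigma t)(x)=\sum_y t(y).$$
A term is **local** if it does not use the global sum $\Sigma$.

On graphs, every term is computed by a simple ACR-GNN, which stores $\mathrm{ReLU}(t)$ and $\mathrm{ReLU}(-t)$ for each subterm $t$. Local terms need no readout.

Terms are closed under $\min$ and $\max$. A **test** is a $\{0,1\}$-valued term. The comparison $t\ge t'$ is the test $\mathrm{ReLU}(t-t'+1)-\mathrm{ReLU}(t-t')$. Tests are closed under Boolean operations. We can count, and hence quantify over, the successors or elements that pass a test.

A **pointer** is a binary relation that is a total function $f$. For a pointer, $\Sigma_f t=t\circ f$.

## 3. A sentence that terms can check when $D$ has no zero

Fix $k\ge 2$ and $D\in\mathbb Z[y_1,\dots,y_m]$.

### 3.1 Two polynomials

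Use the variables $(\xi_1,\dots,\xi_s)=(\bar y,\bar y',z_1,z_2,z_3)$. Write
$$(2z_1-2z_2+1)\,D(\bar y-\bar y')=P_0-Q_0,$$
where $P_0,Q_0$ have nonnegative integer coefficients and do not contain $z_3$. Put $P=P_0+z_3$ and $Q=Q_0+z_3$.

A pair $(\mathbf a_0,\mathbf a_1)$ of tuples of positive integers is **matched** if
$$P(\mathbf a_0)=Q(\mathbf a_1)\quad\text{and}\quad P(\mathbf a_1)=Q(\mathbf a_0).$$

**Lemma 4.** *Let $h\ge1$.*

1. *If $D$ has no integer zero, then $P(\mathbf a)\ne Q(\mathbf a)$ for every integer tuple $\mathbf a$.*
2. *If $D$ has an integer zero, there is a matched pair $(\mathbf a,\mathbf a)$ with all entries at least $h$.*
3. *From any $D$ and $h$ one can compute a matched pair with all entries at least $h$.*

*Proof.* Item (1) holds because $2z_1-2z_2+1$ is odd. For (2), write the zero as a difference of two tuples with large entries.

For (3), set $\bar y,\bar y',z_1$ to $h$ in both tuples. Set $z_2=h$ in $\mathbf a_0$ and $z_2=h+1$ in $\mathbf a_1$. Then $(P-Q)(\mathbf a_0)=-(P-Q)(\mathbf a_1)$, whatever the values of $z_3$. Choose these two values, both at least $h$, so that $P(\mathbf a_0)=Q(\mathbf a_1)$. The other equation follows. ∎

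Write $P$ and $Q$ as sums of monomials with coefficient 1, allowing repetitions. List the monomials of $P$ and then those of $Q$ as $M_1,\dots,M_r$. Let $d\ge1$ be their largest degree.

### 3.2 The two cores

This is the construction of [4] on the complete graph $H$ with vertices $0,\dots,k$. Let $E(w)$ be the set of edges at $w$. For $\varepsilon\in\{0,1\}$, the structure $\mathrm{Core}_\varepsilon$ has two sorts of elements.

- For each edge $e$ of $H$ there are two **tops** $\tau_{e,0},\tau_{e,1}$, both labelled $e$.
- For each vertex $w$ there is a **constraint** $(w,\alpha)$ for every $\alpha\in\mathbb F_2^{E(w)}$ of the right parity. The right parity is $\varepsilon$ for $w=0$ and $0$ otherwise. The relation Link joins $(w,\alpha)$ to $\tau_{e,\alpha_e}$ for each $e\in E(w)$.

In $\mathrm{Core}_0$ one can select one top per edge so that $k+1$ constraints are linked only to selected tops. In $\mathrm{Core}_1$ one cannot: there would be one such constraint for each $w$, and adding their parities would count every edge twice. So the two cores are not isomorphic.

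### 3.3 The sentence $\Phi_D$

The unary relations are Con, an *edge label* for each edge of $H$, and the *block labels*
$$X_1,\dots,X_s,\ M_1,\dots,M_r,\ \mathrm{Tube},\ \mathrm{Top},$$
which we consider in this order. The binary relations are Below, Link, top, pred, next, prev, and $\pi_1,\dots,\pi_d$.

An element labelled by a monomial of $P$ is a *$P$-element*, and likewise for $Q$. The FO sentence $\Phi_D$ is the conjunction of five axioms.

**(A1)** The relations top, pred, next, prev and $\pi_j$ are pointers. Each element is either a *constraint*, labelled only Con, or a *chain element*, labelled only by one block label and one edge label. For each edge $e$, exactly two elements have the labels $e$ and Top. These are the *tops*.

**(A2)** The pointer top fixes each top and sends each chain element to a top with the same edge label. The chain elements sent to $\tau$ form the *chain* of $\tau$. Each chain has a linear order with maximum $\tau$, and $\mathrm{Below}(x,y)$ holds exactly when $x,y$ lie in one chain and $y<x$. On each chain, pred is the predecessor function and fixes the minimum.

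**(A3)** In each chain, the block labels occupy nonempty intervals in the listed order. For each monomial $M=\xi_{i_1}\cdots\xi_{i_c}$ in the list, $(\pi_1,\dots,\pi_c)$ is an order isomorphism from block $M$ onto the lexicographic product $X_{i_1}\times\dots\times X_{i_c}$ of blocks of the same chain. The empty product has one element.

**(A4)** For each edge $e$, let $P_e,Q_e,T_e$ be the sets of $P$-, $Q$- and Tube-elements labelled $e$. Then next restricts to a bijection $P_e\cup T_e\to T_e\cup Q_e$ with inverse prev.

**(A5)** Link goes only from constraints to tops. These elements, with Link and the edge labels, form a copy of $\mathrm{Core}_0$.

**Lemma 5.** *Suppose $D$ has no integer zero. Then there is a test that is 1 on all models of $\Phi_D$ and 0 on all other structures. There is also a term $\iota$ that is injective on every model.*

*Proof.* We give a sequence of tests. Every model passes them all, and together they imply the axioms. Each step assumes that the earlier tests have passed. Axiom (A1) is tested by counting.

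*Naming the chains.* Let $\delta=\Sigma_{\mathrm{Below}}(\chi_P-\chi_Q)$, where $\chi_P,\chi_Q$ indicate the $P$- and $Q$-elements. Test that, for each $e$, exactly one of the two tops labelled $e$ has $\delta>0$.

To see that a model passes, let $\mathbf a$ list the sizes of the variable blocks in the chain of $\tau$. By (A3) and Lemma 4(1),
$$\delta(\tau)=P(\mathbf a)-Q(\mathbf a)\ne0 .$$
By (A4) we have $|P_e|=|Q_e|$, so the two values of $\delta$ for edge $e$ add up to zero.

Each top now has a unique **name**, consisting of its edge label and the truth value of $\delta>0$. There are finitely many names, and each is recognized by a test. Using names, test the first sentence of (A2). Membership in the chain with a given name is then also a test.

*The orders.* Put $\mathrm{rk}=\Sigma_{\mathrm{Below}}1$ and $\sigma=\Sigma_{\mathrm{Below}}\mathrm{rk}$. Test that constraints have no Below-successors. For each chain $Z$ with top $\tau$, test that $Z$ is closed under pred and under Below-successors, that $\mathrm{rk}(\tau)=|Z|-1$, and that every $x\in Z$ satisfies
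$$\mathrm{rk}(\mathrm{pred}\,x)=\max(\mathrm{rk}(x)-1,0),\qquad \sigma(x)=\sigma(\mathrm{pred}\,x)+\mathrm{rk}(\mathrm{pred}\,x).$$

Models pass these tests. Conversely, following pred from $\tau$ shows that rk is a bijection $Z\to\{0,\dots,|Z|-1\}$. Induction gives $\sigma(x)=0+1+\dots+(\mathrm{rk}(x)-1)$. This is the least possible sum of $\mathrm{rk}(x)$ distinct ranks. So the Below-successors of $x$ are exactly the elements of $Z$ of smaller rank, and (A2) holds.

A chain element is now determined by its rank and the name of its chain. Hence we can test equality between chain elements reached from $x$ by fixed sequences of pointers.

*The blocks.* Test that the minimum of each chain has label $X_1$, and that every other chain element has the block label of its predecessor or the following one. This gives the first sentence of (A3). Being first or last in a block is now testable, by comparing the rank with sums of block sizes.

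For each $x$ in the block of $\xi_{i_1}\cdots\xi_{i_c}$, test the following, with $i,j$ ranging over $1,\dots,c$.

- Each $\pi_j(x)$ lies in block $X_{i_j}$ of the chain of $x$.
- If $x$ is last in its block, then every $\pi_j(x)$ is last in its block.
- $x$ is first if and only if every $\pi_j(x)$ is first.
- Suppose $x$ is not first, and let $j$ be the largest index with $\pi_j(x)$ not first. Then $\pi_i(\mathrm{pred}\,x)$ equals $\pi_i(x)$ for $i<j$, equals $\mathrm{pred}(\pi_j(x))$ for $i=j$, and is last for $i>j$.

These conditions say that descending through the block lists the entire product in decreasing lexicographic order. They are therefore equivalent to the rest of (A3).

*The remaining axioms.* For (A4), test that next and prev map the two sets into each other and that both composites are the identity on the relevant set.

For (A5), test that Link goes from constraints to tops. The core is then determined by the number of constraints linked to each set of names. Test that these numbers form one of the finitely many vectors that describe a copy of $\mathrm{Core}_0$.

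Finally, in a model each constraint is determined by its set of names. Number all names and all sets of names by distinct integers in $[0,b)$. Let $\iota(x)$ be $b\cdot\mathrm{rk}(x)$ plus the number of the name of the chain of $x$, or of its set of names if $x$ is a constraint. ∎

## 4. Indistinguishable structures

For a positive tuple $\mathbf a$, let $O(\mathbf a)$ be the ordered structure with blocks $X_1,\dots,X_s,M_1,\dots,M_r$ and projections as in (A3), where $X_i$ has $a_i$ elements. It has $P(\mathbf a)$ $P$-elements and $Q(\mathbf a)$ $Q$-elements.

Given a matched pair $(\mathbf a_0,\mathbf a_1)$ and $\ell\ge2$, we build a **gadget** with two chains, indexed by $b\in\{0,1\}$. The index $b$ is not part of the signature.

- Chain $b$ consists, in order, of $O(\mathbf a_b)$, then *layers* $1,\dots,\ell-1$ with $P(\mathbf a_b)$ Tube-elements each, and then a top.
- *Tube $b$* consists of these layers and two more. Layer $0$ is the set of $P$-elements of chain $b$. Layer $\ell$ is the set of $Q$-elements of the **other** chain.
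- All layers of a tube have the same size, because the pair is matched. The pointer next maps each layer order-isomorphically onto the following one, and prev is its inverse.

Let $\mathfrak A^\varepsilon_\ell(\mathbf a_0,\mathbf a_1)$ consist of $\mathrm{Core}_\varepsilon$ and one copy of this gadget for each edge $e$. That copy is labelled $e$, and the top of its chain $b$ is $\tau_{e,b}$. Every unspecified pointer value is $f(x)=x$.

By construction,
$$\mathfrak A^0_\ell(\mathbf a_0,\mathbf a_1)\models\Phi_D,\qquad \mathfrak A^1_\ell(\mathbf a_0,\mathbf a_1)\not\models\Phi_D. \tag{1}$$

**Lemma 6.** *Let $\ell=2^{q+2}$. If $(\mathbf a_0,\mathbf a_1)$ and $(\mathbf a'_0,\mathbf a'_1)$ are matched pairs with all entries at least $2^{d(q+1)}$, then for each $\varepsilon$,*
$$\mathfrak A^\varepsilon_\ell(\mathbf a_0,\mathbf a_1)\equiv_q\mathfrak A^\varepsilon_\ell(\mathbf a'_0,\mathbf a'_1).$$

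*Proof.* The relation pred is definable from Below with one quantifier. So we omit pred and win the game with $q+1$ rounds.

First, Duplicator wins $q+1$ rounds on $O(\mathbf a_b)$ and $O(\mathbf a'_b)$. She plays a game of $d(q+1)$ rounds on each pair of variable blocks, and answers an element of a monomial block coordinate by coordinate. This preserves the lexicographic orders and the projections. Call this *auxiliary game $b$*.

On the full structures she answers each core element by itself and plays separately in each gadget. For tube $b$ she keeps two numbers $i<j$, initially $0$ and $\ell$. No element in a layer strictly between $i$ and $j$ has been chosen so far.

- An element in a layer $\le i$ is *represented* by the element at the same position in layer $0$. This representative belongs to auxiliary game $b$.
- An element in a layer $\ge j$ is represented by the element at the same position in layer $\ell$. This representative belongs to auxiliary game $1-b$.
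- Elements of variable blocks represent themselves.

If Spoiler plays in a layer strictly between $i$ and $j$, Duplicator first moves the nearer of $i,j$ to that layer. This changes no earlier representative. She then plays the representative of Spoiler's element in its auxiliary game. She answers with the element of the same chain, block and layer that is represented by the auxiliary answer.

Each round leaves at least half of the gap $j-i$, so $j-i\ge2$ throughout. Chosen elements in equal or adjacent layers of a tube are therefore represented at the same end of it. The auxiliary game at that end preserves equality and order within a layer, as well as next and prev between adjacent layers.

The relations inside each $O(\mathbf a_b)$ are preserved by auxiliary game $b$. All remaining atomic facts depend only on equality, on the chains, blocks and layers involved, and on the core. These are preserved too. ∎

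**Lemma 7.** *If $(\mathbf a,\mathbf a)$ is matched, Duplicator wins the bijective $k$-pebble game on $\mathfrak A^0_\ell(\mathbf a,\mathbf a)$ and $\mathfrak A^1_\ell(\mathbf a,\mathbf a)$.*

*Proof.* The gadget now has an automorphism exchanging its two chains, so the argument of [4] applies.

For $\beta\in\mathbb F_2^{E(H)}$, let $g_\beta$ apply this automorphism to the gadgets $e$ with $\beta_e=1$, fix the other gadgets, and send $(w,\alpha)$ to $(w,\alpha+\beta|_{E(w)})$. Call $w$ *bad* for $\beta$ if these images have the wrong parity for $\mathrm{Core}_1$. Away from the constraints at bad vertices, $g_\beta$ is an isomorphism.

Duplicator maintains a vector $\beta$ with exactly one bad vertex $w$, such that no constraint at $w$ is pebbled and all pebble pairs agree with $g_\beta$. Initially $\beta=0$ and $w=0$.

After Spoiler lifts a pair, at most $k-1$ pairs remain. So among the $k$ other vertices of $H$ there is a $w'$ such that neither gadget $ww'$ nor any constraint at $w'$ is pebbled. Let $\beta'$ be $\beta$ with coordinate $ww'$ flipped. Its only bad vertex is $w'$, and $g_{\beta'}$ agrees with $g_\beta$ on all pebbled elements.

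Duplicator plays the bijection that is $g_{\beta'}$ on the constraints at $w$ and $g_\beta$ elsewhere. If Spoiler pebbles a constraint at $w$, she continues with $\beta'$. Otherwise she keeps $\beta$. ∎

## 5. From structures to unlabelled graphs

To simulate several relations with a single edge relation, we must erase a value at all vertices outside a given set. A fixed ReLU network cannot multiply an unbounded number by a bit. Our encoding therefore includes vertices, called beacons, that let the network build sufficiently large masks.

A **root** is a vertex with a neighbour of degree 1. A vertex $v$ is an **apex** if it is the only root, $N(v)=V\setminus\{v\}$, and every other vertex has an edge to $v$. Being a root is a local test. At an apex, a local term can count all vertices that pass a given local test.

### The encoding

Regard each unary relation $U$ as the binary relation $\{(x,x):x\in U\}$. List the relations of $\Phi_D$ as $R_3,\dots,R_{K-2}$, where $K\ge5$.

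For a structure $\mathfrak A$ and $p\ge3$, the undirected graph $G_p(\mathfrak A)$ consists of:

1. a cycle $x_0x_1\cdots x_{K-1}$ for each element $x$;
2. an edge $x_jy_0$ for each $(x,y)\in R_j$;
3. $j+1$ private *tags* adjacent to each $x_j$;
4. *beacons* $b_0,\dots,b_{K-1}$, where $b_j$ is adjacent to all $x_i$ with $i\ne j$;
5. one extra vertex, and $p$ disjoint cliques of size $p$;
6. one vertex adjacent to all the others.

The extra vertex is the only vertex of degree 1, so the last vertex is an apex. The tags are the only vertices of degree 2. We always regard $G_p(\mathfrak A)$ as pointed at its apex. The cliques are needed only for Laplacian encodings.

### The decoding

Let $G$ be any directed or undirected graph with an apex. A non-apex vertex has **kind** $j\in\{0,\dots,K-1\}$ if it has exactly $j+1$ neighbours of degree 2. Other vertices have no kind. Consider the following FO conditions.

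**(W1)** Some vertex has kind 0. Each vertex $u$ of kind $j$ has exactly one neighbour $c(u)$ of kind $j+1 \bmod K$.

**(W2)** $c^K(u)=u$ for every vertex $u$ that has a kind.

**(W3)** For each $j$, exactly one non-apex vertex $b_j$ has neighbours of all kinds other than $j$. It has no neighbour of kind $j$. The non-apex vertices with an edge to $b_j$ are exactly those that have a kind different from $j$.

**(W4)** Each $b_j$ has an edge to every vertex that has a kind different from $j$.

Given (W1), the **decoded structure** consists of the vertices of kind 0, with $R_j(x,y)$ if $y$ is a neighbour of $c^j(x)$. A unary relation holds at $x$ if $x$ has a successor in the corresponding binary relation.

Let $\varphi_D$ be an FO sentence which says, on graphs with an apex, that (W1)–(W4) hold and the decoded structure satisfies $\Phi_D$.

The graph $G_p(\mathfrak A)$ satisfies (W1)–(W4) and decodes to $\mathfrak A$. For (W3), note that $x_0$ has no neighbours of kinds 0 and 2, while every other cycle vertex or tag has neighbours of at most three kinds. Hence
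$$G_p(\mathfrak A)\models\varphi_D\iff\mathfrak A\models\Phi_D. \tag{2}$$

**Lemma 8.** *If $D$ has no integer zero, there is a local test $t_D$ such that, in every graph $G$ with apex $v$, we have $t_D(v)=1$ if and only if $G\models\varphi_D$.*

*Proof.* The indicator $\chi_j$ of kind $j$ is a local test. Put $d_j=\Sigma_E\chi_j$.

At the apex, test (W1) and (W3) by counting. Test also that all kinds have the same size $n$. This last test passes whenever (W1) and (W2) hold.

By (W3), the term $\min_{i\ne j}d_i$ vanishes at all non-apex vertices except $b_j$. Its sum over the neighbours of the apex equals $n$ exactly when (W4) holds for $j$. So we can test (W4). Assume from now on that these tests pass.

*Masks.* Suppose we have local terms with values $B\chi_j$ for all $j$, where the positive integer $B$ may depend on the graph. Applying $\Sigma_E$ gives $Bd_j$. By (W3) and (W4),
$$\begin{aligned}
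nB\,\chi_{\mathrm{apex}}&=\min_i\, Bd_i,\\
nB\,\chi_{b_j}&=\min_{i\ne j}Bd_i-nB\,\chi_{\mathrm{apex}},\\
nB\,\chi_j&=\min_{i\ne j}\Sigma_E(nB\,\chi_{b_i})-nB\,\chi_{\mathrm{apex}}.
\end{aligned}$$
The first line holds because only the apex has neighbours of all kinds. The second holds because only the apex and $b_j$ have neighbours of all kinds other than $j$. The third holds because the vertices with edges to all $b_i$, $i\ne j$, are the apex and the vertices of kind $j$.

Starting from a constant and iterating, we obtain local terms $an^e\chi_j$ and $an^e\chi_{\mathrm{apex}}$ for all fixed $a,e\ge1$.

Let $\chi$ be the indicator of a kind or of the apex. If a local term $t$ satisfies $|t|\le an^e$ wherever $\chi=1$, then
$$\chi\cdot t=\max\big(-an^e\chi,\ \min(t,an^e\chi)\big) \tag{3}$$
is also a local term.

*Simulation.* Every term over the signature of $\Phi_D$ is bounded in absolute value by some $an^e$ on structures of size $n$. We translate each such term $t$ into a local graph term $\hat t$ that equals $t$ on the decoded structure and is zero elsewhere.

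The constant 1 becomes $\chi_0$. Sums, negations and ReLU translate directly. For $\Sigma_{R_j}t$, put
$$u_j=\chi_j\cdot\Sigma_E\hat t,\qquad u_i=\chi_i\cdot\Sigma_Eu_{i+1}\quad(i=j-1,\dots,0),$$
and take $u_0$. Unary relations reduce to this case. For $\Sigma t$, take
$$\chi_0\cdot\Sigma_E(\chi_{\mathrm{apex}}\cdot\Sigma_E\hat t).$$
All values being masked are polynomially bounded in $n$, so (3) applies.

*Remaining tests.* Run the translated test of Lemma 5. If it passes, the decoded structure satisfies $\Phi_D$, and $\hat\iota$ is injective on kind 0.

Transport $\hat\iota$ along $c$, masking at each step as above, and test that $\hat\iota(c^K(x))=\hat\iota(x)$ for all $x$ of kind 0. This says that $c^K$ is the identity on kind 0. Each $c^j$ is then injective from kind 0 to kind $j$, and it is surjective because the sizes agree. So (W2) holds for all kinds.

Let $t_D$ be the conjunction of all these tests at the apex. They imply $\varphi_D$, and every graph satisfying $\varphi_D$ passes them. ∎

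## 6. Proof of Theorem 1

Given $D$ and $q$, put $\ell=2^{q+2}$. Use Lemma 4(3) to compute a matched pair $(\mathbf a_0,\mathbf a_1)$ with entries at least $2^{d(q+1)}$. Define
$$A^\varepsilon_{D,q}=G_{q+3}\big(\mathfrak A^\varepsilon_\ell(\mathbf a_0,\mathbf a_1)\big)\qquad(\varepsilon=0,1).$$
These two pointed graphs are computable from $D$ and $q$. By (1) and (2), $\varphi_D$ holds in $A^0_{D,q}$ and fails in $A^1_{D,q}$.

**Lemma 9.** *Suppose $D$ has an integer zero. For every $q$ there are structures $\mathfrak B^0,\mathfrak B^1$ such that, for all $p\ge q+3$,*
$$A^0_{D,q}\ \equiv_q\ G_p(\mathfrak B^0)\ \equiv^k\ G_p(\mathfrak B^1)\ \equiv_q\ A^1_{D,q}.$$
*The middle equivalence persists if the vertices of the $p$ cliques are given arbitrary labels, the same in both graphs.*

*Proof.* Take $\mathbf a$ from Lemma 4(2) with $h=2^{d(q+1)}$, and let $\mathfrak B^\varepsilon=\mathfrak A^\varepsilon_\ell(\mathbf a,\mathbf a)$.

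In an encoded graph, each cycle vertex or tag belongs to one element of the structure and has one of finitely many positions there. Equality and adjacency between such vertices depend only on their positions and on the atomic facts about their two elements. Their adjacency to any other given vertex depends only on their position.

So the strategies of Lemmas 6 and 7 lift to the graphs. Duplicator preserves positions and fixes the beacons, the apex and the extra vertex. In the bijective game she also fixes all clique vertices. In the $q$-round games, both graphs have at least $q$ cliques with at least $q$ vertices each, so she can match cliques and their vertices as they are chosen. ∎

In an undirected graph, call $v$ a **component apex** if it is an apex of its connected component. This is FO-definable.

A class $\mathcal C$ **detects apexes** if, for every local test $t$, it contains the property "$v$ is an apex and $t(v)=1$". On undirected graphs we also allow "component apex" in place of "apex".

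**Lemma 10.** *Let $\mathcal C$ detect apexes, and let $S$ be an r.e. set of FO formulas with the following property.*

$(*)$ *If $D$ has an integer zero and $\psi\in S$ has quantifier rank $q$, then $\psi$ does not separate $A^0_{D,q}$ from $A^1_{D,q}$.*

*Then some FO-definable property in $\mathcal C$ is not defined by any member of $S$.*

*Proof.* Suppose otherwise. We claim that $D$ has no integer zero if and only if some $\psi\in S$ separates $A^0_{D,q}$ from $A^1_{D,q}$, where $q$ is the quantifier rank of $\psi$.

The "if" direction is $(*)$. For the converse, suppose $D$ has no integer zero. Consider the FO property "$v$ is an apex and $\varphi_D$ holds". In the component version, use "$v$ is a component apex" and relativize $\varphi_D$ to $\{v\}\cup N(v)$. By Lemma 8 this property lies in $\mathcal C$, since a local term sees only the component of $v$. So some $\psi\in S$ defines it. That formula separates $A^0_{D,q}$ from $A^1_{D,q}$ for every $q$.

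The claim makes the set of polynomials without an integer zero r.e.: enumerate $S$ and evaluate each formula on two computable graphs. The set of polynomials with an integer zero is also r.e. Hence it is decidable whether an integer polynomial has an integer zero. This contradicts the Davis–Putnam–Robinson–Matiyasevich theorem [10]. ∎

**Proof of Theorem 1.** Simple ACR-GNNs detect apexes. Indeed, $v$ is an apex exactly when:

- $v$ is a root, and the graph has exactly one root;
- $v$ has no root neighbour and has $|V|-1$ neighbours;
- every non-root has a root neighbour.

All these conditions are tests. By Lemma 9, every set of $C^k$-invariant formulas satisfies $(*)$. Apply Lemma 10. The graphs in Lemma 9 are undirected, and Lemma 8 holds for all directed graphs, so the argument works in both settings. ∎

The same proof gives Theorem 1 for graph classification, using the sentence "there is an apex and $\varphi_D$ holds".

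## 7. Proof of Theorem 2

Graphs in this section are undirected. Networks use sum aggregation, ReLU and a final threshold. As in [1], GPS-networks may also use the step function. A soft-attention head computes
$$v\longmapsto\frac{\sum_u e^{\langle \mathrm{query}(v),\mathrm{key}(u)\rangle}\,\mathrm{value}(u)}{\sum_u e^{\langle \mathrm{query}(v),\mathrm{key}(u)\rangle}},$$
where query, key and value are linear in the current features.

All these networks compute all local terms. Skip connections cause no difficulty, because new values can be written to fresh coordinates.

### 7.1 Random walks, triangles and marked vertices

The random-walk encoding gives each vertex $v$ the return probabilities $r_1(v),\dots,r_m(v)$ of the simple random walk. We allow any $m\ge3$, fixed or chosen with the network. Isolated vertices receive zeros.

The networks in parts (2) and (3) are $C^3$-invariant. The $C^3$-type of a pair of vertices determines its number of common neighbours and, by induction on the number of steps, its transition probabilities. So the $C^3$-type of a vertex determines its encoding. A marked vertex costs one additional variable.

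By Lemmas 9 and 10 with $k=3$, it remains to detect component apexes.

First test that $v$ is a root, that no neighbour of $v$ is a root, and that every neighbour of $v$ has exactly one root neighbour. Every component apex passes. A vertex that passes is a component apex exactly when no edge leaves $\{v\}\cup N(v)$. We check this last condition in each model.

*Marked vertex.* Test that every neighbour of a neighbour of $v$ is marked or has a marked neighbour.

*Triangle counts.* If $v$ lies in $\mathrm{tri}(v)$ triangles, the number of leaving edges is
$$\sum_{u\in N(v)}\deg u-\deg v-2\,\mathrm{tri}(v).$$

*Random walks.* We have $r_2(u)=\sum_{w\in N(u)}1/(\deg u\deg w)$. Sum this over $u\in N(v)$. The terms with $w=v$ add up to $r_2(v)$, and those with $w\in N(v)$ add up to $\deg(v)\,r_3(v)$. Hence
$$\eta(v)=\sum_{u\in N(v)}r_2(u)-r_2(v)-\deg(v)\,r_3(v)$$
is zero exactly when no edge leaves.

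The network can compute the product in this expression. Since $v$ is the only root neighbour of each of its neighbours,
$$\deg(v)\,r_3(v)=\big(\Sigma_E\Sigma_E\min(r_3,\chi_{\mathrm{root}})\big)(v).$$
Let $b$ be the conjunction of the initial tests with the given local test $t$. The network accepts when $b-|\eta|\ge1$.

This proves parts (2) and (3).

### 7.2 Laplacian eigenvectors

The Laplacian may be $L=\Delta-A$ or $\Delta^{-1/2}L\Delta^{-1/2}$, where $\Delta$ is the degree matrix and $A$ the adjacency matrix. A network chooses $m\ge1$. Each vertex receives its entries in orthonormal eigenvectors for the $m$ smallest eigenvalues, or for the $m$ smallest nonzero ones. The eigenvalues may be supplied too. Missing vectors are replaced by zeros.

Eigenvectors are not unique. A network *expresses* a property if it is correct for every admissible choice of them.

**Detecting apexes.** A graph without edges has no root and is rejected. Otherwise the first supplied vector $f$ satisfies $\sum_uf(u)^2=1$, and this is all we use about it.

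Let the graph have $n$ vertices and $c$ roots. Uniform attention computes $\mu=\frac1n\sum_uf(u)$ and $\rho=c/n$. Put
$$F(s)=\frac{\sum_uf(u)e^{sf(u)}}{\sum_ue^{sf(u)}},\qquad w=10\big(F(1/10)-\mu\big).$$
One head computes $F(1/10)$, so the network has $w$.

The derivative $F'(s)$ is the variance of $f$ under weights proportional to $e^{sf}$. For $0\le s\le1/10$, these weights are within a factor $e^{1/5}$ of uniform, because $|f|\le1$. A variance is the minimum over $a$ of the mean of $(f-a)^2$. So $F'(s)$ is within a factor $e^{1/5}$ of $F'(0)=1/n-\mu^2$. Since $w$ is the average of $F'$ over $[0,1/10]$,
$$0.8/n<w+\mu^2<1.3/n .$$
Thus $\gamma=w+\mu^2-\frac34\rho$ is positive if $c=1$ and negative if $c\ge2$.

Now use a head with query $(\mu,\ w-\frac34\rho)$, key $(\mu\chi_{\mathrm{root}},\ \chi_{\mathrm{root}})$ and value $\chi_{\mathrm{root}}$. The product $\mu\chi_{\mathrm{root}}$ is available as in (3), because $|\mu|\le1$. The head returns
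$$\frac{\rho e^\gamma}{\rho e^\gamma+1-\rho}.$$
This exceeds $\rho$ exactly when $0<\rho<1$ and $\gamma>0$, that is, exactly when $c=1$. A step function turns the comparison into a bit.

Uniform attention and another step function test that every non-root has a root neighbour. So these networks detect apexes.

**Verifying $(*)$.** Take $k=2$. Suppose $D$ has an integer zero, and let $\psi$ be an FO formula of quantifier rank $q$ expressed by a network with $m$ eigenvectors.

Take $\mathfrak B^0,\mathfrak B^1$ from Lemma 9. In $G_p(\mathfrak B^\varepsilon)$ the clique vertices have degree $p$, and the other non-apex degrees do not depend on $p$. Choose $p\ge\max(q+3,m+1)$ so large that all non-apex degrees are at most $p$.

If a vector $g$ vanishes at the apex, the edges at the apex alone give
$$g^{\mathsf T}Lg\ \ge\ \sum_ug(u)^2\ \ge\ \frac1p\sum_u\deg(u)\,g(u)^2 .$$
By the Courant–Fischer theorem, the second eigenvalue is at least $1$ for $L$ and at least $1/p$ for the normalized Laplacian.

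Consider the vectors that are constant on each of the $p$ cliques, vanish elsewhere, and have sum zero. They form a space of dimension $p-1\ge m$. Direct substitution shows that they have eigenvalue $1$ for $L$ and $1/p$ for the normalized Laplacian. So they belong to the smallest nonzero eigenvalue.

We may therefore choose all required nontrivial eigenvectors from this space, identically in both graphs. If the eigenvector for eigenvalue zero is required, choose it positive. It is the same function of the degree in both graphs, since their degree sequences agree.

By Lemma 9, the two graphs with these features are $C^2$-equivalent. The network gives the same answer at both apexes, and hence so does $\psi$. The outer equivalences of Lemma 9 now show that $\psi$ does not separate $A^0_{D,q}$ from $A^1_{D,q}$.

Any effective FO characterization of these networks would thus satisfy $(*)$, contrary to Lemma 10. This proves part (1), whether $m$ is fixed or varies with the network. ∎

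## 8. Scope

The theorems concern characterizations relative to FO with a computable translation into FO. They do not exclude descriptions of networks by logics with arithmetic that go beyond FO.

The proofs use exact arithmetic, unbounded aggregation and graphs of unbounded degree. The positive results of [1, 5, 6] show that each of these is needed for ACR-GNNs. The characterization in [1] likewise shows that the positional encodings are needed for GPS-networks.

We leave open whether Theorem 1 holds with monadic second-order logic in place of FO. Lemma 6 is the step that uses the weakness of FO.
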